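\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}

\title{A short solution of the Erd\H{o}s--Gy\'arf\'as problem\\ on generalized Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which every $K_p$ sees at least $q$ colors. Answering a question of Erd\H{o}s and Gy\'arf\'as, Conlon, Fox, Lee and Sudakov proved that $f(n,p,p-1)\le 2^{16p(\log n)^{1-1/(p-2)}\log\log n}$ for all $p\ge4$. We give a new coloring for which this bound follows from one use of the pigeonhole principle and one short induction. We also show that $p-2$ can be replaced by $\lfloor\log_2 p\rfloor$.
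\end{abstract}

\section{Introduction}

Ramsey's theorem says that if $n$ is large and the edges of $K_n$ are colored with few colors, then some $K_p$ is monochromatic. Erd\H{o}s and Shelah (see \cite{E75}) asked how many colors are needed if every $K_p$ has to be far from monochromatic. Call an edge-coloring a \emph{$(p,q)$-coloring} if at least $q$ colors appear on the edges of each $K_p$, and write $f(n,p,q)$ for the least number of colors in a $(p,q)$-coloring of $K_n$. The case $q=2$ is the classical multicolor Ramsey problem.

Erd\H{o}s and Gy\'arf\'as \cite{EG97} observed that $f(n,p,p)\ge n^{1/(p-2)}-1$ and asked whether $f(n,p,p-1)$ also grows like a power of $n$. Mubayi \cite{M98} showed that it does not when $p=4$, by constructing a $(4,3)$-coloring with $2^{O(\sqrt{\log n})}$ colors, and Eichhorn and Mubayi \cite{EM00} obtained the same bound for $p=5$. The general problem was solved by Conlon, Fox, Lee and Sudakov \cite{CFLS}, who proved that, for all $p\ge4$,
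\begin{equation}\label{eq:cfls}
f(n,p,p-1)\le 2^{16p(\log n)^{1-1/(p-2)}\log\log n}.
\end{equation}

Their coloring cuts binary strings into a hierarchy of nested blocks, and its analysis is delicate. Cameron and Heath \cite{CH23} followed that analysis to describe the cliques that receive exactly $p-1$ colors in a modified version of the coloring. Related multi-level colorings were used by Yip \cite{Y26} and Zhang \cite{Z26} to force a color that appears an odd number of times in a clique. Yip also pointed out that a conjecture on uniquely colored edges would give another proof that $f(n,p,p-1)=n^{o(1)}$. However, we know of no proof for general $p$ other than the original one.

Here we give a short, self-contained proof of \eqref{eq:cfls}, in the following stronger form.

\begin{thm}\label{thm:main}
For all integers $p\ge4$ and $n\ge4$,
\[
f(n,p,p-1)\le 2^{18(\log n)^{1-1/\lfloor p/2\rfloor}\log\log n}.
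\]
\end{thm}

This contains \eqref{eq:cfls}, since $18\le16p$ and $\lfloor p/2\rfloor\le p-2$, while for $n<4$ there is no $K_p$ to consider. One more paragraph of argument improves the dependence on $p$ exponentially.

\begin{thm}\label{thm:log}
For all integers $p\ge4$ and $n\ge4$,
\[
f(n,p,p-1)\le 2^{18(\log n)^{1-1/\lfloor\log p\rfloor}\log\log n}.
\]
\end{thm}

Section \ref{sec:construction} defines the coloring and counts its colors. Section \ref{sec:outline} explains the idea of the proof and what it owes to earlier work. The single lemma we need is in Section \ref{sec:property}, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:log} is proved among the concluding remarks.

\medskip

\textbf{Notation.} Logarithms are to base $2$. A \emph{word} is a finite string of zeros and ones, $\emptyset$ is the empty word, and $xy$ is the concatenation of $x$ and $y$. We write $u_i$ for the $i$-th letter of $u$ and $u_{<i}$ for the word formed by its first $i-1$ letters.

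\section{The coloring construction}\label{sec:construction}

Informally, we compare two words letter by letter and, at each disagreement, write down the last $1/b$ fraction of the run of agreements that led up to it.

\subsection{Definition of the coloring}\label{sub:definition}

Fix positive integers $m$ and $b$. For a word $x$, let $\bar x$ be $x$ with $m$ zeros attached in front. For words $x$ and $y$ of equal length, let $\ell(x,y)$ be the length of the longest common suffix of $\bar x$ and $\bar y$. The \emph{tag} $t(x,y)$ is their common suffix of length $\lfloor\ell(x,y)/b\rfloor$. We allow $x=y$, in which case $\ell(x,x)\ge m$.

For $u,v\in\{0,1\}^j$, define
\[
c(u,v)=(t_1,\dots,t_j),\qquad\text{where}\quad
t_i=\begin{cases} t(u_{<i},v_{<i})&\text{if }u_i\ne v_i,\\ \emptyset&\text{if }u_i=v_i.\end{cases}
\]
This is symmetric in $u$ and $v$, so it colors the edges of the complete graph on $\{0,1\}^j$. Appending a letter to both words simply appends an entry to the color: for letters $\alpha$ and $\beta$,
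\begin{equation}\label{eq:step}
c(x\alpha,y\beta)=\begin{cases}\big(c(x,y),\,t(x,y)\big)&\text{if }\alpha\ne\beta,\\ \big(c(x,y),\,\emptyset\big)&\text{if }\alpha=\beta.\end{cases}
\end{equation}

We will prove two statements about this coloring.

\begin{thm}\label{thm:count}
On $\{0,1\}^m$, the coloring $c$ uses at most $(2m+1)^{2m/b}$ colors.
\end{thm}

\begin{thm}\label{thm:good}
Let $k$ be a positive integer with $b^k\le m$. Then $c$ is a $(p,p-1)$-coloring of the complete graph on $\{0,1\}^m$ for every $p\le2k+1$.
\end{thm}

To deduce Theorem \ref{thm:main}, take $k=\lfloor p/2\rfloor$, $m=\lceil\log n\rceil$ and $b=\lfloor m^{1/k}\rfloor\ge m^{1/k}/2$, and restrict $c$ to any $n$ words of length $m$. As $\log n\ge2$, we have $m\le\frac32\log n$ and $2m+1\le2\log n+3\le(\log n)^3$. The number of colors is therefore at most
\begin{equation}\label{eq:final}
(2m+1)^{4m^{1-1/k}}\le2^{18(\log n)^{1-1/k}\log\log n}.
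\end{equation}

\subsection{Example}

Let $m=8$ and $b=2$, and take $u=01101100$ and $v=11101001$. These words disagree in positions $1$, $6$ and $8$. The runs of agreements of $\bar u$ and $\bar v$ leading up to these positions are $00000000$, $1101$ and $0$. Keeping the last half of each run, rounded down, gives
\[
c(u,v)=(0000,\emptyset,\emptyset,\emptyset,\emptyset,01,\emptyset,\emptyset).
\]

\subsection{Number of colors}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The runs of agreements leading up to different disagreements occupy disjoint sets of positions in $\bar u$, which has length $2m$. Hence the entries of a color $(t_1,\dots,t_m)$ have at most $2m/b$ letters in total. List these letters in order, labeling each with the index $i$ of the entry it belongs to, and fill up the list with blanks to length $\lfloor2m/b\rfloor$. The list determines the color, and there are $2m+1$ possibilities for each item.
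\end{proof}

\section{Outline of proof}\label{sec:outline}

If we count the color $c(u,u)$ along with the others, our goal is to show that a small set $S$ of words spans at least $|S|$ colors. Delete the last letter of each word. The size of $S$ drops by $|X|$, where $X$ is the set of words $x$ for which both $x0$ and $x1$ lie in $S$, so we need the number of colors to drop by at least $|X|$. For $x,y\in X$, the pairs $(x0,y0)$ and $(x0,y1)$ have the same color after the deletion, but they had different colors before it if $t(x,y)\ne\emptyset$. We will split $X$ into parts in which all tags are nonempty and identify their part. By induction, each part $Y$ then accounts for $|Y|$ lost colors.

Several of these ideas come from earlier work. Recording the letters near the first disagreement goes back to Mubayi \cite{M98}. Recording such information at many scales, inducting on the length of the words, gaining colors from two words with the same pair of extensions, and finding a good scale by the pigeonhole principle are all due to Conlon, Fox, Lee and Sudakov \cite{CFLS}. The split of $S$ by its last letter is familiar from the inductive proof of the Sauer--Shelah lemma \cite{Sa72,Sh72}.

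What is new is that tags are cut from runs of agreements rather than from fixed blocks. In \cite{CFLS} the induction removes a whole block, at a scale depending on $S$. One then has to prove that colors behave well under truncation and keep track of the multiplicities of all pairs of final blocks. Here the induction always removes one letter, truncation is described by \eqref{eq:step}, and there is only the one set $X$ to consider.

\section{A property of the coloring}\label{sec:property}

For a set $Y$ of words of equal length, let
\[
T(Y)=\{t(x,y):x,y\in Y\}\qquad\text{and}\qquad C(Y)=\{c(x,y):x,y\in Y\},
\]
where $x=y$ is allowed in both. Call a partition $X=Y_1\cup\dots\cup Y_r$ \emph{separated} if the sets $T(Y_1),\dots,T(Y_r)$ are pairwise disjoint and none of them contains the empty word. The empty set has a separated partition with $r=0$.

\begin{lem}\label{lem:partition}
If $b^k\le m$, then every set $X$ of at most $k$ words of equal length has a separated partition.
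\end{lem}

\begin{proof}
Assume that $X$ is nonempty. For $0\le d\le k$, let $\mathcal P_d$ be the partition of the words $x\in X$ according to the last $b^d$ letters of $\bar x$. Each of these $k+1$ partitions refines the previous one and has between $1$ and $k$ parts, so $\mathcal P_d=\mathcal P_{d+1}$ for some $d<k$. If $x$ and $y$ lie in the same part of this partition, then $\ell(x,y)\ge b^{d+1}$, so $t(x,y)$ is a suffix of $\bar x$ of length at least $b^d$. Thus $t(x,y)$ is nonempty, and its last $b^d$ letters determine the part.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
Keeping $m$ and $b$ fixed, we show by induction on $j$ that
\begin{equation}\label{eq:goal}
|C(S)|\ge|S|\qquad\text{for every $S\subseteq\{0,1\}^j$ with $|S|\le2k+1$.}
\end{equation}
This suffices, because all the pairs $(u,u)$ have the same color, leaving at least $|S|-1$ colors on the edges inside $S$.

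The case $j=0$ is trivial. For $j\ge1$, let
\[
S'=\{x:x0\in S\text{ or }x1\in S\}\qquad\text{and}\qquad X=\{x:x0\in S\text{ and }x1\in S\}.
\]
Then $|S|=|S'|+|X|$ and $|X|\le\lfloor|S|/2\rfloor\le k$. By Lemma \ref{lem:partition}, $X$ has a separated partition $Y_1\cup\dots\cup Y_r$. Using \eqref{eq:step}, we select colors from $C(S)$ in two ways.
\begin{itemize}
\item[(i)] For each $\gamma\in C(S')$, select one color in $C(S)$ of the form $(\gamma,\,\cdot\,)$. If $\gamma=c(x,y)$ for some $x,y\in X$, let this color be $c(x0,y0)=(\gamma,\emptyset)$.
\item[(ii)] For each $i$ and each $\gamma\in C(Y_i)$, take $x,y\in Y_i$ with $c(x,y)=\gamma$ and select the color $c(x0,y1)=(\gamma,t(x,y))$.
\end{itemize}
No color is selected twice. Indeed, two selections in (i), or two selections in (ii) from the same part, have different values of $\gamma$. Two selections in (ii) from different parts have different tags. Finally, a selection in (ii) has a nonempty tag, while the selection in (i) with the same $\gamma$ is $(\gamma,\emptyset)$. Applying the induction hypothesis to $S'$ and to each $Y_i$, we obtain
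\[
|C(S)|\ge|C(S')|+\sum_{i=1}^r|C(Y_i)|\ge|S'|+\sum_{i=1}^r|Y_i|=|S|.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and so of \eqref{eq:cfls}.

\section{Concluding remarks}

\subsection{Exponentially larger cliques}

The parts of a separated partition need not all come from the same scale. If we keep a largest class whole and subdivide only the others, as in the heavy path decomposition of a tree \cite{ST83}, then each further scale halves the size of the sets that remain.

\begin{lem}\label{lem:halving}
If $b^k\le m$, then every set $X$ of fewer than $2^k$ words of equal length has a separated partition.
\end{lem}

The lemma follows by splitting the words $x\in X$ according to the last letter of $\bar x$ and applying the next claim, with $d=0$, to each of the two classes.

\begin{claim}
Let $0\le d\le k$ and let $w$ be a word of length $b^d$. Let $Z$ be a set of fewer than $2^{k-d}$ words of equal length such that $\bar x$ ends in $w$ for all $x\in Z$. Then $Z$ has a separated partition in which, for each part $Y$, all tags in $T(Y)$ end in $w$.
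\end{claim}

\begin{proof}
We use downward induction on $d$. There is nothing to prove if $Z$ is empty, as it is when $d=k$. Otherwise, split $Z$ into classes $Z_1,\dots,Z_s$ according to the last $b^{d+1}$ letters of $\bar x$, with $Z_1$ a largest class. Let $w_1,\dots,w_s$ be the corresponding suffixes, which are distinct and all end in $w$. For $i\ge2$ we have $|Z_i|\le|Z|/2<2^{k-d-1}$, so $Z_i$ has a separated partition whose tags all end in $w_i$. Take all the parts of these partitions, together with $Z_1$. Every tag in $T(Z_1)$ is a suffix, of length at least $b^d$, of a word ending in $w_1$. It therefore ends in $w$, but not in $w_i$ for any $i\ge2$. Hence the partition is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
In Section \ref{sec:proof}, the bound on $|S|$ was used only to find a separated partition of $X$, and $|X|\le|S|/2$. With Lemma \ref{lem:halving} in place of Lemma \ref{lem:partition}, the same induction gives \eqref{eq:goal} whenever $|S|<2^{k+1}$. We may therefore take $k=\lfloor\log p\rfloor$ in the calculation leading to \eqref{eq:final}.
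\end{proof}

\subsection{Cliques of growing size}

A color is also determined by the lengths of its $m$ entries and by their concatenation, so there are at most $\binom{m+s}{s}2^s$ colors, where $s=\lfloor2m/b\rfloor$. This is $2^{o(m)}$ as soon as $b\to\infty$. Taking $m=\lceil\log n\rceil$, $k=\lfloor\log p\rfloor$ and $b=\lfloor m^{1/k}\rfloor$ as above, we see that $f(n,p,p-1)=n^{o(1)}$ even if $p$ grows with $n$, provided that $p=(\log n)^{o(1)}$.

\subsection{The remaining gap}

For $p=4$ and $p=5$, the bounds of \cite{M98,EM00} are better than ours by the factor $\log\log n$ in the exponent, and it is remarked in \cite{CFLS} that this factor can be removed from \eqref{eq:cfls} with a more complicated proof. The best lower bound we know of for fixed $p\ge4$ is $f(n,p,p-1)=\Omega(\log n)$, proved by Fox and Sudakov \cite{FS09} for $p=4$ and extended to all $p$ in \cite{CFLS}. The power of $\log n$ in Theorem \ref{thm:log} still tends to $1$ as $p$ grows, and we do not know whether this is necessary.

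\begin{ques}
Is there an $\varepsilon>0$ such that $f(n,p,p-1)\le2^{(\log n)^{1-\varepsilon}}$ for every fixed $p$ and all sufficiently large $n$?
\end{ques}

\end{document}
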